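\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cyc}{\mathrm{cyc}}

\begin{document}
\title{The Zero-Rate Threshold for Insertions and Deletions\\ under Symbol Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the largest fraction of insertions and deletions that $q$-ary codes of positive rate can correct.
Bukh, Guruswami, and H\r{a}stad achieved $1-2/(q+\sqrt q)$, which was recently proved optimal for $q=2$.
For large $q$, we show that both the constant $2$ and the exponent $1/2$ are optimal when the symbols play symmetric roles.
Two independent samples of length $n$ from any stationary ergodic source that is invariant under a doubly transitive group of relabelings have a common subsequence of length at least $(2n/q)(1-22\sqrt{(\ln q)/q})-o(n)$.
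Consequently, the zero-rate threshold of codes that also tolerate an arbitrarily small density of changes in the labeling of symbols is $1-2/(q+q^{1/2+o(1)})$.
The exact threshold of unrestricted nonbinary codes remains open.
\end{abstract}

\section{Introduction}

We ask where the rate function of codes correcting insertions and deletions reaches zero.
The upper bound of Yasunaga~\cite{Yas24}, like the bounds inherited from the Hamming metric, vanishes only at $\delta=1-1/q$.
Bukh, Guruswami, and H\r{a}stad~\cite{BGH17} constructed codes of positive rate for every $\delta<1-2/(q+\sqrt q)$.
It is natural to ask whether their value, including the term $\sqrt q$, is the truth.

We answer this question, up to a factor $O(\sqrt{\ln q})$ in that term, for codes that do not rely on the names of the symbols.
Fix a doubly transitive group $G$ of permutations of the alphabet, such as the symmetric group or the affine group of $\mathbb F_q$.
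A \emph{slip} applies an element of $G$ to a suffix of a word.
Let $\delta_q^G$ be the supremum of those $\delta$ for which, for some $\kappa>0$, codes of positive rate correct $\delta n$ deletions together with $\kappa n$ slips.
The density $\kappa$ may be as small as the code designer wishes.
We prove that
\begin{equation}\label{eq:main}
1-\frac{2}{q+\sqrt q}\;\le\;\delta_q^G\;\le\;1-\frac2q\left(1-22\sqrt{\frac{\ln q}{q}}\right).
\end{equation}

The upper bound comes from a result on the ordinary longest common subsequence (LCS) of symmetric sources.
We turn the LCS table into a weighted tournament on the occurrences of each symbol.
A short LCS forces many cyclic triples among the strongest players.
On the other hand, a Jacobian identity fixes the total weight of cyclic triples, and it remains valid when the table is sampled on an arbitrary subgrid.
We sample at the strongest players.
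Symmetry then shows that the remaining triples use up almost all of the total, which leaves too little for the forced ones.

Next, we check that the construction of~\cite{BGH17} tolerates slips.
Finally, we compare~\eqref{eq:main} with earlier bounds.

Our result falls short of the full question in two ways.
The upper bound needs the symmetry assumption, and it leaves a factor of order $\sqrt{\ln q}$ in the second-order term.

\subsection*{Related Work}

Guruswami, He, and Li~\cite{GHL23} showed that the threshold is at most $1-(1+\epsilon)/q$ for a small absolute constant $\epsilon>0$.
Hamai~\cite{Ham26} proved that the binary threshold is $\sqrt2-1$.
His paper also cites an unverified note on the $q$-ary threshold, which we have not seen.
Both works classify codewords by local statistics, as we do in Theorem~\ref{thm:reduction}.

Beame and Huynh-Ngoc~\cite{BH08} proved that among any three permutations of $q$ symbols, two have a common subsequence of length at least $q^{1/3}$.
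See Bukh and Zhou~\cite{BZ16} for extensions.
Our identity for triples is a counterpart of this three-word argument for words with repeated symbols.
Lemma~\ref{lem:tournament} builds on the count of cyclic triples by Kendall and Babington Smith~\cite{KB40} and on Landau's inequalities for scores~\cite{Lan53}.

\section{Threshold Upper Bound}

Let $\Sigma$ be an alphabet of size $q\ge2$, and let $G$ act doubly transitively on $\Sigma$.
A code $C\subseteq\Sigma^n$ corrects $\delta n$ deletions and $\kappa n$ slips if
\[\LCS(x',y')<(1-\delta)n\]
whenever $x'$ and $y'$ are obtained from distinct codewords by at most $\kappa n$ slips each.
For $\kappa=0$, this is the usual condition for correcting $\delta n$ insertions and deletions.
Positive rate means that $|C|\ge2^{Rn}$ for a fixed $R>0$ and infinitely many $n$.

A \emph{symmetric source} is a stationary ergodic probability measure $\mu$ on $\Sigma^{\Z}$ that is preserved when any one element of $G$ is applied to all symbols.
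For independent samples $x,y$ of $\mu$, let
\[\gamma(\mu)\triangleq\lim_{n\to\infty}\frac1n\,\E\,\LCS(x_1\cdots x_n,\;y_1\cdots y_n).\]
The limit exists by superadditivity.
Let $\gamma_q^G$ be the infimum of $\gamma(\mu)$ over symmetric sources.

First, we reduce the coding problem to a problem on sources.

\begin{theorem}\label{thm:reduction}
It holds that $\delta_q^G\le1-\gamma_q^G$.
\end{theorem}
\begin{proof}
Take codes of size at least $2^{Rn}$ that correct $\delta n$ deletions and $\kappa n$ slips, where $0<\kappa<1$.
Fix $\zeta>0$.

To \emph{scramble} a word, apply $g_i$ to its $i$th symbol.
Here $(g_i)$ is the stationary Markov chain on $G$ that, at each step, is replaced by a fresh uniform element with probability $\kappa/2$.
For distributions $P,Q$ on $\Sigma^T$, let $F_T(P,Q)$ be the expected LCS of independently scrambled independent samples of $P$ and $Q$, divided by $T$.
The chain $(g_i)$ is mixing, so scrambling a stationary ergodic source $\mu$ gives a symmetric source.
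Hence
\begin{equation}\label{eq:scramble}
\lim_{T\to\infty}F_T(\mu_T,\mu_T)\ge\gamma_q^G,
\end{equation}
where $\mu_T$ is the distribution of $T$ consecutive symbols.

Let $\ell_n\to\infty$ slowly.
At the cost of a factor $2^{o(n)}$ in size, assume that all codewords of length $n$ have the same numbers of occurrences of all factors of length at most $\ell_n$.
Along a subsequence, the factor frequencies converge to those of a stationary measure $\bar\mu$.
By~\eqref{eq:scramble}, we can fix $T$ so that the average of $F_T(\mu_T,\mu_T)$ over the ergodic components of $\bar\mu$ is at least $\gamma_q^G-\zeta$.

Let $P_i^x$ be the distribution of the length-$T$ factor of $x$ that starts at a uniform position in $[i,i+W)$.
By the ergodic theorem, every sufficiently large $W$ satisfies
\[\E_{x\sim\bar\mu}F_T(P_0^x,P_0^x)\ge\gamma_q^G-2\zeta.\]
Split the positions into segments of length $\lfloor\zeta W\rfloor$, and record how often each length-$T$ factor starts in each segment.
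For a large fixed $W$, there are at most $2^{Rn/2}$ records.
Thus two distinct codewords $x,y$ have the same record, and $P_i^x$ and $P_i^y$ are within total variation distance $2\zeta$ for all $i$.

Let $x',y'$ be independent scramblings of $x,y$.
Choose $s,s'\in[0,W)$ and a residue class modulo $T$, uniformly and independently.
For each $i$ in that class, match the length-$T$ factor of $x'$ at $i+s$ with that of $y'$ at $i+s'$.
These matchings can be concatenated, so
\[\frac1n\E\,\LCS(x',y')\ge\E_iF_T(P_i^x,P_i^y)-o(1)\ge\gamma_q^G-4\zeta-o(1).\]
Each scrambling uses at most $\kappa n$ slips with probability $1-o(1)$.
Therefore $1-\delta\ge\gamma_q^G-4\zeta$, and $\zeta$ was arbitrary.
\end{proof}

Next, we prepare three lemmas for the main theorem.
The first replaces a source by one periodic word.

\begin{lemma}\label{lem:model}
Let $\mu$ be a symmetric source and let $m\ge2$.
There are a word $X\in\Sigma^{\Z}$ of period $N$, a partition of the period into $m$ blocks of equal length, a number $\alpha\le\gamma(\mu)/2+1/m$, and functions $\phi_g:\Z^2\to\mathbb R$ for $g\in G$, with the following properties.
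\begin{enumerate}
\item[(a)] $\phi_g$ is nondecreasing in each variable, and $\phi_g(i+N,j)=\phi_g(i,j+N)=\phi_g(i,j)+\alpha N$.
\item[(b)] $\phi_g(i,j)=\phi_{g^{-1}}(j,i)$.
\item[(c)] If $X_i=gX_j$ and $i,j$ lie in different blocks modulo $N$, then $\phi_g(i,j)-\phi_g(i-1,j-1)\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\zeta=1/(4m)$.
For independent samples $x,y$, let $L(i,j)=\LCS(x_1\cdots x_i,y_1\cdots y_j)$.
By the subadditive ergodic theorem, $L(\lfloor sn\rfloor,\lfloor tn\rfloor)/n$ converges almost surely for rational $s,t\ge0$.
The limit is unchanged when either word is shifted, so by ergodicity it is a constant $f(s,t)$.
Since $L$ is $1$-Lipschitz in each variable, the convergence extends to real $s,t$ and is locally uniform.
The function $f$ is nondecreasing and $1$-Lipschitz in each variable, and it is homogeneous of degree one.
Also, $f(1,1)=\gamma(\mu)$.

Choose a point $(s,t)\in[1,1+\zeta]^2$ at which $f$ is differentiable, and let $(a,b)$ be the gradient there.
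Then $a,b\ge0$ and
\[a+b\le as+bt=f(s,t)\le\gamma(\mu)+2\zeta.\]
Call a pair $(w,w')$ of words of length $T$ \emph{good} if there is a function $\psi$ on $\{0,\dots,T\}^2$, nondecreasing in each variable, such that
\[|\psi(i,j)-ai-bj|\le\zeta T,\qquad\text{and}\qquad\psi(i,j)-\psi(i-1,j-1)\ge1\ \text{ whenever } w_i=w'_j.\]
Fix $\theta>0$ so small that $f$ is within $\zeta\theta/2$ of its tangent plane on $[s,s+\theta]\times[t,t+\theta]$, and put $T=\lfloor\theta n\rfloor$.
The function $L(\lfloor sn\rfloor+i,\lfloor tn\rfloor+j)-nf(s,t)$ shows that two independent samples of length $T$ form a good pair with probability tending to $1$.
As $\mu$ is $G$-invariant, a union bound gives words $w_0,\dots,w_{m-1}$ such that $(w_k,gw_l)$ is good for all $k\ne l$ and all $g$.
Let $\psi_{k,l,g}$ be a witness, and put $\psi_{k,k,g}(i,j)=ai+bj$.

Let $X$ repeat $w_0\cdots w_{m-1}$, so that $N=mT$.
For $k,l\in\Z$ and $1\le i,j\le T$, define
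\[\Phi_g(kT+i,lT+j)=\psi_{k,l,g}(i,j)+(a+2\zeta)kT+(b+2\zeta)lT,\]
where the indices of $\psi$ are read modulo $m$.
When $i=0$ or $j=0$, the left side is at most the right side, because each witness is within $\zeta T$ of $ai+bj$.
Hence $\Phi_g$ is nondecreasing and satisfies~(c).
Now take
\[\phi_g(i,j)=\tfrac12\bigl(\Phi_g(i,j)+\Phi_{g^{-1}}(j,i)\bigr),\qquad\alpha=\tfrac12(a+b)+2\zeta.\qedhere\]
\end{proof}

A \emph{site} is a pair $u=(g,i)\in G\times\Z_N$, and its symbol is $c(u)=gX_i$.
For $g\in G$, $p\in\Z$, and a site $v=(h,j)$, let
\[\Delta(g,p;v)\triangleq\phi_{g^{-1}h}(p,j)-\phi_{g^{-1}h}(p,j-1)\ge0.\]
By~(a), a uniformly random site $v$ satisfies
\begin{equation}\label{eq:row}
\E_v\,\Delta(g,p;v)=\alpha.
\end{equation}

Let $P\subseteq\Z$ be a nonempty $N$-periodic set of \emph{cut points}.
For a position $i$, put
\[i^-=\max\{p\in P:p\le i-1\},\qquad i^+=\min\{p\in P:p\ge i\}.\]
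A \emph{signed site} is a triple $\omega=(g,i,\sigma)$ with $\sigma\in\{-,+\}$.
For two signed sites, define
\[K\bigl((g,i,\sigma),(h,j,\sigma')\bigr)\triangleq\Delta\bigl(g,i^\sigma;(h,j)\bigr).\]
The total weight of cyclic triples under $K$ does not depend on $P$.

\begin{lemma}\label{lem:triple}
For every such $P$, independent uniform signed sites satisfy
\[\E\bigl[K(\omega_1,\omega_2)K(\omega_2,\omega_3)K(\omega_3,\omega_1)\bigr]=\alpha^3.\]
\end{lemma}
\begin{proof}
List the cut points in increasing order as $(p_k)_{k\in\Z}$, with $p_{k+M}=p_k+N$.
Fix the group elements $g_1,g_2,g_3$ of the three sites.
Put $f_{ab}(k,l)=\phi_{g_a^{-1}g_b}(p_k,p_l)$, and extend it bilinearly to each unit square.
Consider the Lipschitz map
\[(s_1,s_2,s_3)\mapsto\bigl(f_{12}(s_1,s_2),\,f_{23}(s_2,s_3),\,f_{31}(s_3,s_1)\bigr).\]
With $\partial_a=\partial/\partial s_a$, its Jacobian determinant is
\[\partial_2f_{12}\,\partial_3f_{23}\,\partial_1f_{31}+\partial_1f_{12}\,\partial_2f_{23}\,\partial_3f_{31}.\]
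The map is the sum of a periodic map and the linear map $(\alpha N/M)(s_1+s_2,s_2+s_3,s_3+s_1)$.
Adding a periodic map does not change the integral of the Jacobian determinant over a period, as one sees by smoothing and integrating by parts.
Thus the integral over $[0,M]^3$ is $2(\alpha N)^3$.

On each unit cube, $\partial_2f_{12}$, $\partial_3f_{23}$, and $\partial_1f_{31}$ are affine functions of $s_1$, $s_2$, and $s_3$, respectively.
The integral of their product is therefore the product of their averages at the two endpoints.
A unit interval $[k,k+1]$ corresponds to the cell of positions $(p_k,p_{k+1}]$.
The average of $\partial_2f_{12}$ is $K(\omega_1,\omega_2)$, averaged over the sign of $\omega_1$ and summed over the positions of $\omega_2$ in its cell.
It depends on the position of $\omega_1$ only through its cell.
The other two factors are similar.

It follows that the first term of the determinant integrates to $N^3$ times the expectation in the statement, conditioned on $g_1,g_2,g_3$.
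By~(b), the second term gives the same quantity for the reversed cycle.
After averaging over $g_1,g_2,g_3$, the two terms are equal.
\end{proof}

The last lemma finds cyclic triples among the strongest players of a tournament.
Let $V$ be a finite set with the uniform distribution, and let $\tau:V^2\to[0,1]$ satisfy $\tau(u,v)+\tau(v,u)=1$.
Define
\[d(u)\triangleq\E_v\,\tau(v,u),\qquad\cyc(Z)\triangleq\E_{u,v,w}\bigl[\mathbf 1_{u,v,w\in Z}\,\tau(u,v)\tau(v,w)\tau(w,u)\bigr].\]
The mean of $d$ is $1/2$.

\begin{lemma}\label{lem:tournament}
Suppose that $d(u)\ge\eta>0$ for all $u$.
Then there is a set $Z=\{u:d(u)\le d_0\}$, of measure $\rho$, such that $\eta\le d_0\le\rho$ and
\[\cyc(Z)\ge\frac{\eta^2\rho}{20\ln(2/\eta)}.\]
\end{lemma}
\begin{proof}
Let $d^*$ be the nondecreasing rearrangement of $d$ on $[0,1]$, and put
\[B(r)=\int_0^r(d^*(s)-s)\,ds,\qquad\lambda=\frac{\eta^2}{4\ln(2/\eta)}.\]
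Let $\rho$ minimize $B(r)+\lambda\ln r$ on $[\eta/2,1]$.
This function vanishes at $r=1$.
On $[\eta/2,\eta]$ it is at least $3\eta^2/8-\eta^2/4>0$, so $\rho>\eta$.
It is strictly concave on each interval where $d^*$ is constant, so $\rho$ is the measure of a set $Z=\{d\le d_0\}$ with $d_0=d^*(\rho^-)$.
Its left derivative at $\rho$ is not positive, so $d_0\le\rho$.

For $u\in Z$, let $e(u)=\E_v[\mathbf 1_{v\in Z}\,\tau(v,u)]$.
Let $e^*$ be its nondecreasing rearrangement on $[0,\rho]$, and put $D(r)=\int_0^r(e^*(s)-s)\,ds$.
Any subset of $Z$ of measure $r$, possibly containing fractions of points, has total $\tau$-weight $r^2/2$ inside it.
Hence $D\ge0$ and $D(0)=D(\rho)=0$.
The function $d-e$ is nonnegative on $Z$ and has integral $B(\rho)$ there.
For $\rho/2\le r\le\rho$, this gives
\[D(r)\ge B(r)-B(\rho)\ge\lambda\ln(\rho/r).\]

Replace each factor $\tau(u,v)$ in $\cyc(Z)$ by $1-\tau(v,u)$ and expand.
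The result is $2\cyc(Z)=\rho^3-3\int_0^\rho e^*(s)^2\,ds$.
Integrating by parts, we obtain
\begin{align*}
\cyc(Z)&=\frac32\int_0^\rho\bigl(s^2-e^*(s)^2\bigr)\,ds=\frac32\int_0^\rho D(s)\,d\bigl(s+e^*(s)\bigr)\\
&\ge\frac{3\lambda}2\int_{\rho/2}^\rho\ln(\rho/s)\,ds=\frac{3(1-\ln2)}4\lambda\rho\ge\frac{\lambda\rho}5.\qedhere
\end{align*}
\end{proof}

We now prove the main theorem.

\begin{theorem}\label{thm:source}
Every symmetric source $\mu$ satisfies
\[\gamma(\mu)\ge\frac2q\left(1-22\sqrt{\frac{\ln q}{q}}\right).\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:model} with $m\ge q^2$, and put $\eta=1-q\alpha-1/m$.
It suffices to show that $\eta\le22\sqrt{(\ln q)/q}$ and then let $m\to\infty$.
We may assume that $\eta\ge2/\sqrt q$.

First, we define the tournament.
For sites $u=(g,i)$ and $v=(h,j)$ with the same symbol, let
\begin{align*}
t(u,v)&=\tfrac12\min\{1,\Delta(g,i-1;v)\}+\tfrac12\min\{1,\Delta(g,i;v)\},\\
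\tau(u,v)&=\tfrac12\bigl(1+t(u,v)-t(v,u)\bigr).
\end{align*}
Suppose that $i$ and $j$ lie in different blocks.
By~(b) and~(c),
\[\Delta(g,i-1;v)+\Delta(h,j;u)\ge1,\qquad\Delta(g,i;v)+\Delta(h,j-1;u)\ge1.\]
Hence $t(u,v)+t(v,u)\ge1$, which means that $\tau(u,v)\le t(u,v)$.

Since $G$ is transitive, the symbol of a random site is uniform and independent of its position.
In particular, a random site with the same symbol as $u$ lies in the block of $u$ with probability $1/m$.
Let $d(u)$ be computed in the tournament $\tau$ on the sites with symbol $c(u)$.
By~\eqref{eq:row},
\begin{equation}\label{eq:defect}
1-q\alpha\le\E_v\bigl[1-t(u,v)\mid c(v)=c(u)\bigr]\le d(u)+1/m.
\end{equation}
Thus $d(u)\ge\eta$.
This implies $\eta\le1/2$ and so $q\ge16$.

Multiplying all group elements on the left by a common element preserves $\tau$.
So the tournaments of the different symbols are isomorphic, and $d(g,i)$ depends only on $i$.
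We may therefore regard the set $Z$ of Lemma~\ref{lem:tournament} as a set of positions of density $\rho\ge2/\sqrt q$, the same for every symbol.

Second, we choose the cut points
\[P=\{z-1,z:z\in Z\}.\]
Each signed site $\omega=(g,i,\sigma)$ has an \emph{anchor} $z\in Z$ with $i^\sigma\in\{z-1,z\}$.
If $i\in Z$, the anchor is $i$.
Otherwise, it is the nearest position of $Z$ on the side $\sigma$ of $i$.
Put $c'(\omega)=gX_z$, and write $k=\min\{1,K\}$.
Since $d\le\rho$ on $Z$, inequality~\eqref{eq:defect} gives, for every $\omega$,
\begin{equation}\label{eq:missing}
\E_{\omega'}\bigl[1-k(\omega,\omega')\mid c(\omega')=c'(\omega)\bigr]\le2\rho+2/m\le3\rho.
\end{equation}

Say that $\omega$ has type~1 if $i\in Z$, type~2 if $i\notin Z$ and $c'(\omega)=c(\omega)$, and type~3 if $c'(\omega)\ne c(\omega)$.
The type does not depend on $g$.
The three types have probabilities $\rho$, $\nu$, and $1-\rho-\nu$ for some $\nu\ge0$.
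Let $E_r$ be the event that $\omega_1,\omega_2,\omega_3$ all have type $r$ and
\[c'(\omega_1)=c(\omega_2),\qquad c'(\omega_2)=c(\omega_3),\qquad c'(\omega_3)=c(\omega_1).\]
Put
\[S_r=q^3\,\E\bigl[\mathbf 1_{E_r}\,k(\omega_1,\omega_2)k(\omega_2,\omega_3)k(\omega_3,\omega_1)\bigr].\]
The events are disjoint, so Lemma~\ref{lem:triple} gives
\begin{equation}\label{eq:budget}
S_1+S_2+S_3\le(q\alpha)^3\le1.
\end{equation}

Third, we bound each $S_r$ from below.
For type~1, averaging $k$ over the sign gives $t$.
Two of the three sites share a block with probability at most $3/m$.
Summing over the $q$ symbols,
\[S_1\ge q\bigl(\cyc(Z)-3/m\bigr)\ge q\,\cyc(Z)-\rho.\]

For the other types, we use~\eqref{eq:missing} together with the inequality $k_1k_2k_3\ge1-\sum_l(1-k_l)$, which holds on $[0,1]^3$.
We have $q^3\Pr(E_2)=q\nu^3$.
Each of the three subtracted terms is at most $q^3\cdot\nu\cdot(3\rho/q)\cdot(\nu/q)$.
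Hence
\[S_2\ge\max\{0,\;q\nu^2(\nu-9\rho)\}\ge3\nu-30\rho.\]
The last step is clear if $\nu\le10\rho$.
Otherwise, $q\nu^2(\nu-9\rho)\ge q\nu^3/10\ge40\nu$.

Conditioned on type~3, double transitivity makes $(c(\omega),c'(\omega))$ uniform over ordered pairs of distinct symbols.
Therefore
\[q^3\Pr(E_3)=(1-\rho-\nu)^3\,\frac{q(q-2)}{(q-1)^2}\ge1-3\rho-3\nu-\frac1{(q-1)^2}.\]
Once two of the sites are fixed, the third satisfies the conditions of $E_3$ with probability at most $1/(q(q-1))$.
So each subtracted term is at most $3\rho q/(q-1)$.
Using $q\ge16$ and $\rho\ge2/\sqrt q$, we get
\[S_3\ge1-14\rho-3\nu.\]

Substituting these three bounds into~\eqref{eq:budget} gives $q\,\cyc(Z)\le45\rho$.
By Lemma~\ref{lem:tournament},
\[q\eta^2\le900\ln(2/\eta)\le450\ln q.\]
Since $450<22^2$, this is the required bound on $\eta$.
\end{proof}

Theorems~\ref{thm:reduction} and~\ref{thm:source} give the upper bound in~\eqref{eq:main}.

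\section{Threshold Lower Bound}

We turn to the existence of codes.
The construction below is that of~\cite{BGH17}, with nested fine and coarse scales.
We give the analysis because we need it for arbitrary relabelings of the inner words.

\begin{theorem}\label{thm:lower}
It holds that $\delta_q^G\ge1-2/(q+\sqrt q)$.
\end{theorem}
\begin{proof}
Fix $\zeta\in(0,1)$.
Choose positive integers $a,b$ with $a/b$ so close to $1+\sqrt q$ that $h=a+(q-1)b$ satisfies
\[h/a\ge\sqrt q-\zeta,\qquad h/b\ge q+\sqrt q-\zeta.\]
Choose integers $Q$ and $\Lambda$ with $Q^\zeta\ge8$ and $\Lambda\ge3q/\zeta$.

For $1\le r\le Q$ and $c\in\Sigma$, take $a\Lambda^r$ copies of $c$, followed by a run of $b\Lambda^r$ copies of each other symbol.
Repeat this word $\Lambda^{2Q-2r}$ times to form a \emph{region} with \emph{dominant symbol} $c$.
Concatenate one region for each $c$, and repeat the result $\Lambda^r$ times.
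This gives a word $w_r$ of length $L=qh\Lambda^{2Q}$.

Let $r<s$, and let $x$ and $y$ be factors of arbitrary relabelings of $w_r$ and $w_s$, respectively.
Consider a common subsequence of length $\ell=\ell_1+\ell_2$, where $\ell_1$ counts the matches that use the dominant symbol of their region in $x$.
It splits into at most $2q^2\Lambda^{2Q-s}$ pieces, each within one region of $x$ and one run of $y$.
A piece with $k$ matches of a symbol of frequency $p$ spans at least $k/p-h\Lambda^r$ positions of $x$.
Thus
\[|x|\ge(h/a)\ell_1+(h/b)\ell_2-2qL/\Lambda.\]
There are at most $q\Lambda^r$ regions in $x$, and $w_s$ has a period of length $qh\Lambda^{2Q-s}$ in which all symbols are equally frequent.
Counting the dominant matches region by region gives $|y|\ge q\ell_1-qL/\Lambda$.
Hence
\begin{equation}\label{eq:span}
(q+\sqrt q-\zeta)\,\ell\le|x|+|y|+\zeta L.
\end{equation}

A word of length $n_0$ over $\{1,\dots,Q\}$ has LCS at least $\zeta n_0$ with at most $4^{n_0}Q^{(1-\zeta)n_0}$ words.
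A greedy choice therefore gives an outer code of size at least $2^{n_0}$ with pairwise LCS less than $\zeta n_0$.
Replace each outer symbol $r$ by $w_r$.
The resulting code has length $n=n_0L$ and positive rate.

Apply at most $\zeta n/L$ slips to each of two distinct codewords, and take a common subsequence of the results.
It splits into at most $2n_0$ parts, each within one inner word on either side.
The inner words that contain a slip account for at most $2\zeta n$ matches.

Among the parts with equal outer symbols, take a maximal family in which no two share an inner word.
This family is a common subsequence of the outer codewords, so it has fewer than $\zeta n_0$ members.
Every part with equal outer symbols shares an inner word with a member.
Such parts thus account for at most $2\zeta n$ matches.

Summing~\eqref{eq:span} over the remaining parts bounds the total length by
\[\left(\frac{2+2\zeta}{q+\sqrt q-\zeta}+4\zeta\right)n.\]
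Letting $\zeta\to0$ proves the theorem.
\end{proof}

The three theorems together determine the first two orders of both quantities.

\begin{corollary}
As $q\to\infty$, uniformly over doubly transitive groups $G$,
\[\gamma_q^G=\frac2{q+q^{1/2+o(1)}},\qquad\delta_q^G=1-\frac2{q+q^{1/2+o(1)}}.\]
\end{corollary}

\section{Comparison}

Table~\ref{tb:bounds} lists bounds on $q(1-\delta_q^G)$.
The first three rows hold without slips.
The third follows from the binary theorem by restricting to the two most frequent symbols.

\begin{table}[ht]
\caption{Bounds on $q(1-\delta_q^G)$}\label{tb:bounds}
\medskip\centering
\begin{tabular}{l|l}
Source & Bound\\\hline
Hamming-metric bounds and \cite{Yas24} & $\ge1$\\
\cite{GHL23} & $\ge1+\epsilon$\\
\cite{Ham26} & $\ge4-2\sqrt2\approx1.17$\\
Theorems~\ref{thm:reduction} and~\ref{thm:source} & $\ge2-44\sqrt{(\ln q)/q}$\\
\cite{BGH17} and Theorem~\ref{thm:lower} & $\le2-2/(\sqrt q+1)$
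\end{tabular}
\end{table}

We have not optimized the constant $22$, and our bound is informative only for large alphabets.
Theorem~\ref{thm:source} also constrains the ordinary channel without slips.
Two codewords drawn independently from a fixed symmetric source are, with probability tending to one, confusable under any deletion fraction above the upper bound in~\eqref{eq:main}.

\section{Conclusions}

We have shown that, under symbol symmetry, the term $\sqrt q$ in the bound of Bukh, Guruswami, and H\r{a}stad cannot be replaced by a larger power of $q$.
The main open problem is to remove the symmetry assumption.
Double transitivity enters only in the estimate of $S_3$, where it makes the symbol of a site and that of its anchor nearly independent.
The factor $\sqrt{\ln q}$ comes from the choice of a single scale $\rho$ in Lemma~\ref{lem:tournament}, and we expect that it can be removed.

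\end{document}
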